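\documentclass{amsart}
\usepackage{amssymb,array}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\grp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Counting superspecial abelian surfaces]{A short count of superspecial
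abelian surfaces over finite fields of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calO$ be a maximal order in the definite rational quaternion algebra of
prime discriminant $p$. Xue, Yang and Yu gave a formula for the number of
conjugacy classes of torsion elements of $\GL_2(\calO)$, which is also the
number of superspecial abelian surfaces over any finite field containing
$\F_{p^2}$. Its proof was completed for $p=2,3,5$ by Xue, Yu and Zheng. We give
a short proof for all primes together. It uses neither the theory of Bass
orders nor class number formulas for non-maximal orders. The non-isotypic terms
are obtained by applying Burnside's lemma to sets of at most $16$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$. Let $D$ be the quaternion algebra over $\Q$ whose
ramified places are $p$ and $\infty$, and let $\calO\subset D$ be a maximal
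order. We write $\Cl_0(G)$ for the set of conjugacy classes of torsion elements
of a group $G$. An abelian variety in characteristic $p$ is \emph{superspecial}
if it is geometrically a product of supersingular elliptic curves.

Xue, Yang and Yu counted the superspecial abelian surfaces over $\F_{p^a}$ for
odd $a$ in \cite{XYY1}. For even $a$, they showed in \cite{XYY2} that these
surfaces are classified by $\Cl_0(\GL_2(\calO))$. Our purpose is to give a
simpler proof of the main theorem of that paper
\cite[Theorems~1.2 and 3.3]{XYY2}.

\begin{thm}\label{thm:intro}
For every prime $p$, the size of $\Cl_0(\GL_2(\calO))$, and the number of its
members with each minimal polynomial, are given by the formulas of
Theorem~\ref{thm:main}.
\end{thm}

The existing proof occupies two papers. In \cite{XYY2}, conjugacy classes are
viewed as lattices over orders $\Z[x]\otimes\calO$. These lattices are sorted
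into genera using the structure theory of Eichler orders and commutative Bass
orders, and a class number is computed for each genus. The computation is made
under a hypothesis that fails for some terms when $p\le 5$. Those terms are
treated by Xue, Yu and Zheng \cite{XYZ}, who classify the lattices over local
quaternion Bass orders for the purpose.

Most of this work can be avoided. If the minimal polynomial of $x$ is
reducible (the \emph{non-isotypic} case), we put $x$ in triangular form and do
not consider genera at all. The off-diagonal entry lies in a group of order
$1$, $4$, $9$ or $16$, and we count its orbits by Burnside's lemma. The number
of fixed points depends only on the orders of the units that act, so the sum
over the diagonal entries is given by the mass formula and the count in rank
one. If the minimal polynomial is irreducible (the \emph{isotypic} case), we
keep the local-global scheme of \cite{XYY2,XYZ}, but solve the local problem by
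one piece of linear algebra that allows ramification. The same lemma supplies
the count in rank one.

The individual devices are not new. The passage from conjugacy classes to
lattices and the division into terms are taken from \cite{XYY1,XYY2}.
Classifying triangular actions by orbits on a group of extensions goes back to
Diederichsen and Reiner; see \cite[\S34]{CR}. The form used here, including the
order of that group as a resultant, was given for general linear groups over
number rings by Horozov \cite[\S1.4]{Hor}. Averaging over units is the
mechanism of Eichler's class number formula, and Lin and Xue \cite{LX} have
used Burnside's lemma to simplify the proof of a type number formula. The
lattices in Lemma~\ref{lem:local} can also be read off from the general
classification in \cite[\S3.1]{XYZ}. No result of \cite{XYY1,XYY2,XYZ} is
assumed below.

Section~\ref{sec:card} lists the classical facts we use and states the
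formulas. Sections~\ref{sec:iso} and \ref{sec:noniso} prove them in the
isotypic and non-isotypic cases respectively.

\section{The cardinality of $\Cl_0(\GL_2(\calO))$}\label{sec:card}

\subsection{Tools and strategy}

An \emph{$\calO$-lattice} is a finitely generated right $\calO$-module $M$
without $\Z$-torsion, and its \emph{rank} is $\dim_D(M\otimes\Q)$. Maps act on
the left. A prime as a subscript denotes completion, a hat denotes the tensor
product with $\wh\Z$, and $\Tr$, $\Nr$ are the reduced trace and norm. We use
the following standard facts.

\begin{enumerate}
\item[(F1)] Every $\calO$-lattice $M$ is projective, and $M_\ell$ is free over
$\calO_\ell$ for each prime $\ell$. Every $\calO$-lattice of rank $2$ is free
(Eichler). See \cite[(18.10), (21.5), (34.9)]{Rei}.

\item[(F2)] (Mass formula \cite[V.2.3]{Vig}.) As $I$ runs over the finitely
many isomorphism classes of $\calO$-lattices of rank $1$, one has
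$\sum_I\abs{\Aut I}^{-1}=(p-1)/24$.

\item[(F3)] For $\ell\ne p$ one has $\calO_\ell\simeq\Mat_2(\Z_\ell)$. If $W$
is the ring of integers of the unramified quadratic extension of $\Q_p$, then
$\calO_p=W\oplus W\Pi$, where $\Pi^2=p$ and $\Pi w=\bar w\Pi$ for $w\in W$. A
finite extension of $\Q_p$ splits $D_p$ if and only if its degree is even. See
\cite[Chapter~II]{Vig}.

\item[(F4)] Let $B$ be a quaternion algebra over a totally imaginary number
field $K$. Then $B$ is split if it is split at all finite places, and
$\Nr(B^\times)=K^\times$. The norm one group of $B$ is dense in that of
$\wh B$ (strong approximation). See \cite[III.3.1, III.4.1, III.4.3]{Vig}.

\item[(F5)] The field $\Q(\zeta_n)$ has class number one if $\varphi(n)\le4$
\cite[Theorem~11.1]{Was}.
\end{enumerate}

A \emph{pair} $(M,x)$ is an $\calO$-lattice together with an automorphism of
finite order. By (F1), $\Cl_0(\GL_2(\calO))$ is the set of isomorphism classes
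of pairs of rank $2$. For such a pair, $M\otimes\Q$ is the direct sum of the
$D$-subspaces $\ker\Phi_n(x)$, where $\Phi_n$ is the $n$-th cyclotomic
polynomial. A subfield of $\Mat_d(D)$ has degree dividing $2d$, so the minimal
polynomial of $x$ over $\Q$ is either
\begin{align*}
&\Phi_n &&\text{with } n\in\{1,2,3,4,5,6,8,10,12\},\quad\text{or}\\
&\Phi_m\Phi_n &&\text{with } m<n \text{ in } \{1,2,3,4,6\}.
\end{align*}
Let $o(n)$ and $o(m,n)$ be the corresponding numbers of classes. Clearly
$o(1)=o(2)=1$. Replacing $x$ by $-x$ interchanges the indices $n$ and $2n$ for
odd $n$, and fixes the indices divisible by $4$. Therefore
\begin{equation}\label{eq:total}
\begin{split}
\abs{\Cl_0(\GL_2(\calO))}={}&2+2o(3)+o(4)+2o(5)+o(8)+o(12)+o(1,2)\\
&+2o(2,3)+2o(2,4)+2o(2,6)+2o(3,4)+o(3,6).
\end{split}
\end{equation}

\subsection{Explicit formulas}

Using Kronecker symbols, put
\[
\eps_3=\eps_6=1-\Bigl(\frac{-3}{p}\Bigr),\qquad
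\eps_4=1-\Bigl(\frac{-4}{p}\Bigr).
\]
Thus $\eps_n$ is $0$, $1$ or $2$ according as $p$ is split, ramified or inert
in $\Q(\zeta_n)$.

\begin{thm}\label{thm:main}
For every prime $p$, the terms of \eqref{eq:total} are as follows.

\textup{(1)} One has $o(3)=1+\eps_3$ and $o(4)=1+\eps_4$. For
$n\in\{5,8,12\}$,
\[
o(n)=\begin{cases}
0&\text{if } p\equiv1\pmod n,\\
1&\text{if } (n,p)=(5,5)\text{ or }(8,2),\\
2&\text{if } n=5\text{ and }p\equiv2,3\pmod5,\\
3&\text{if } n=12\text{ and }p\in\{2,3\},\\
4&\text{otherwise.}
\end{cases}
\]

\textup{(2)} One has
\begin{gather*}
o(2,3)=\eps_3\Bigl(\frac{p-1}{12}+\frac{\eps_3}{3}+\frac{\eps_4}{4}\Bigr),
\qquad o(3,4)=\eps_3\eps_4,\qquad o(3,6)=2\eps_3^2,\\
o(2,4)=\eps_4\,\frac{p+2+\eps_3}{3},\qquad
o(2,6)=\eps_3\,\frac{5p+19-4\eps_3+3\eps_4}{12},\\
o(1,2)=\frac{(p-1)^2}{9}+\frac{p-1+8\eps_3}{18}\,\eps_3
+\frac{p+2}{6}\,\eps_4+\frac{\eps_3\eps_4}{6}.
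\end{gather*}
\end{thm}

\begin{rem}
These are the formulas of \cite[Theorem~3.3]{XYY2}, written in terms of
$\eps_3$ and $\eps_4$. There $o(1,2)$ is stated in two cases. If $p\ne3$, then
$\eps_3^2=2\eps_3$ and our second summand is $(p+15)\eps_3/18$, as in that
paper. If $p=3$, our formula gives $o(1,2)=3$. For $p=2,3,5$ the totals are
$49,45,47$, in agreement with \cite[Theorem~1.1]{XYZ}.
\end{rem}

For completeness we recall the geometric consequence, with the argument of
\cite[Proposition~1.1]{XYY2}.

\begin{cor}
If $\F_q\supseteq\F_{p^2}$, the number of isomorphism classes of superspecial
abelian surfaces over $\F_q$ is given by \eqref{eq:total} and
Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
Take a supersingular elliptic curve $E_0/\F_{p^2}$ with all its endomorphisms
defined over $\F_{p^2}$, and take $\calO=\End(E_0)$. The superspecial surfaces
over $\F_q$ are exactly the forms of $E_0^2$ \cite[\S1.6]{LO}. By Galois
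descent they are classified by $H^1(\wh\Z,\GL_2(\calO))$. The action is
trivial, so this set is $\Cl_0(\GL_2(\calO))$.
\end{proof}

\section{The isotypic cases}\label{sec:iso}

Let $K=\Q(\zeta_n)$ have degree $2$ or $4$, and put $A=\Z[\zeta_n]$ and
$B=K\otimes D$. Suppose that $K$ has $g$ primes above $p$, with ramification
index $e$ and residue degree $f$. We count the pairs $(M,x)$ of rank
$d\in\{1,2\}$ with $\Phi_n(x)=0$, where
\[
r:=2d/\varphi(n)\in\{1,2\}.
\]

Let $\zeta_n$ act as $x$. Then $M$ is a right $A\otimes\calO$-module, and
$V=M\otimes\Q$ is a right $B$-module of dimension $2r$ over $K$. If $r=2$,
there is exactly one such $B$-module, namely $B$. If $r=1$, there is one when
$B$ is split and none otherwise. By (F3) and (F4), $B$ is split if and only if
$ef$ is even. Hence
\begin{equation}\label{eq:none}
\text{there are no pairs if $r=1$ and $ef$ is odd.}
\end{equation}
Exclude this case, fix $V$, and put $E=\End_B(V)$. If $r=1$, then $E=K$ and we
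let $\nu\colon E^\times\to K^\times$ be the identity. If $r=2$, then $E=B$ and
we let $\nu=\Nr$. Call a full lattice in $V$, or in a completion of $V$,
\emph{stable} if it is preserved by $A\otimes\calO$. We must count the
$E^\times$-orbits of stable lattices in $V$. Set
\[
\lambda=\begin{cases}
\binom{e+r}{r}&\text{if $f$ is even},\\
1&\text{if $f$ is odd and $r=1$},\\
e&\text{if $f$ is odd and $r=2$}.
\end{cases}
\]

\begin{lem}\label{lem:local}
Let $\grp$ be a prime of $K$, and let $R=A_\grp$. The stable lattices
$L\subset V_\grp$ form one $E_\grp^\times$-orbit if $\grp\nmid p$, and
$\lambda$ orbits if $\grp\mid p$. Each of them satisfies
$\nu(\Aut L)\supseteq R^\times$.
\end{lem}

\begin{proof}
Put $\Lambda=R\otimes_\Z\calO$, and let $\pi$ be a uniformizer of $R$. If
$\grp\nmid p$, then $\Lambda\simeq\Mat_2(R)$. By Morita equivalence $L$ is
unique up to isomorphism and $\Aut L\simeq\GL_r(R)$, with $\nu=\det$. So let
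$\grp\mid p$. Then $\Lambda=S\oplus S\Pi$, where $S=R\otimes_{\Z_p}W$.

Suppose that $f$ is even. Then $S\simeq R\times R$, so $V_\grp=V'\oplus V''$
and $L=L'\oplus L''$. The element $\Pi$ interchanges $V'$ and $V''$. Hence
$\dim V'=r$, and restriction identifies $E_\grp^\times$ with $\GL(V')$ and
$\nu$ with $\det$. Stability under $\Pi$ means that
\[
pL'\subseteq L''\Pi\subseteq L'.
\]
Up to $\GL(V')$, two such lattices $L''\Pi\subseteq L'$ are classified by their
elementary divisors $\pi^{k_1},\dots,\pi^{k_r}$, where
$0\le k_1\le\dots\le k_r\le e$. This gives $\binom{e+r}{r}$ orbits. In an
adapted basis, $\Aut L$ contains all diagonal matrices in $\GL_r(R)$.

Suppose that $f$ is odd. Then $S$ is the unramified quadratic extension of
$R$, so it has uniformizer $\pi$ and the norm $S^\times\to R^\times$ is onto.
If $r=1$, then $V_\grp$ is a line over the fraction field of $S$. Any two
stable lattices therefore differ by a power of $\pi$, and $\Aut L=R^\times$.

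If $r=2$, then $K$ is quadratic, so $e\le2$. The element $\Pi$ induces a
semilinear operator of square zero on the plane $L/\pi L$ over $S/\pi S$. There
are two possibilities.
\begin{itemize}
\item The operator is nonzero. Choose $z\in L$ with $z\Pi\notin\pi L$. Then
$z$ and $z\Pi$ are independent modulo $\pi$, since only the second is in the
kernel. By Nakayama's lemma, $L=z\Lambda\simeq\Lambda$.
\item The operator is zero. Then $pL=L\Pi^2\subseteq\pi^2L$, so $e=2$, and $L$
is a module over the order $\Lambda'=S\oplus S\pi^{-1}\Pi$. The unit $p/\pi^2$
is a norm from $S^\times$, so $\Lambda'=S\oplus S\tau$ with $\tau^2=1$ and
$\tau s=\bar s\tau$. As $S/R$ is unramified,
$\Lambda'\simeq\End_R(S)\simeq\Mat_2(R)$. Hence $L\simeq\Lambda'$.
\end{itemize}
Conversely, $\Lambda$ is a stable lattice of the first kind in
$V_\grp=B_\grp$, and when $e=2$, $\Lambda'$ is one of the second kind. So there
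are $e$ orbits. Both lattices are preserved by left multiplication by
$S^\times$, and $\nu(S^\times)=R^\times$.
\end{proof}

\begin{prop}\label{prop:iso}
Outside the case \eqref{eq:none}, there are exactly $\lambda^g$ isomorphism
classes of pairs $(M,x)$ of rank $d$ with $\Phi_n(x)=0$.
\end{prop}

\begin{proof}
A lattice can be modified at will at finitely many primes, so all $\lambda^g$
systems of local orbits occur. It remains to show that stable lattices $M,M'$
with the same local orbits are isomorphic. Write $\wh M'=\gamma\wh M$ with
$\gamma\in\wh E^\times$, and let $U\subset\wh E^\times$ be the stabilizer of
$\wh M$, an open subgroup. By (F5), (F4) and Lemma~\ref{lem:local},
\[
\wh K^\times=K^\times\wh A^\times=\nu(E^\times)\,\nu(U).
\]
After multiplying $\gamma$ by $E^\times$ on the left and by $U$ on the right,
we may thus assume that $\nu(\gamma)=1$. Then $\gamma U$ meets $E^\times$,
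trivially if $r=1$ and by strong approximation if $r=2$. Hence $M'\simeq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
We insert the decomposition of $p$ in \eqref{eq:none} and
Proposition~\ref{prop:iso}. Let $n\in\{3,4,6\}$. For $\eps_n=0,1,2$, the triple
$(e,f,g)$ is $(1,1,2)$, $(2,1,1)$, $(1,2,1)$ respectively. Taking $d=r=2$ gives
$o(n)=1,2,3$, that is, $o(n)=1+\eps_n$.

Let $n\in\{5,8,12\}$, so that $d=2$ and $r=1$. In the five cases of the
theorem, $(e,f,g)$ is
\[
(1,1,4),\quad(4,1,1),\quad(1,4,1),\quad(2,2,1),\quad(1,2,2),
\]
and we obtain $o(n)=0,1,2,3,4$ respectively.
\end{proof}

Taking $d=r=1$ with the three quadratic triples gives $0,1,2$ classes. We
record this for the next section.

\begin{cor}\label{cor:rank1}
For $n\in\{3,4,6\}$, there are $\eps_n$ isomorphism classes of pairs $(I,a)$ of
rank $1$ with $a$ of order $n$.\qed
\end{cor}

\section{The non-isotypic cases}\label{sec:noniso}

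\subsection{General structure}

Let $I$ be an $\calO$-lattice of rank $1$. Then $\End I$ is isomorphic to an
order in $D$, so $\Aut I$ is finite. Its elements have reduced norm $1$, and
those of order $1,2,3,4,6$ have reduced trace $2,-2,-1,0,1$ respectively. Put
\[
\mu_n=\sum_I\frac{\#\{u\in\Aut I: u\text{ has order }n\}}{\abs{\Aut I}}.
\]
Grouping the $u$ into conjugacy classes shows that $\mu_n$ is the sum of
$\abs{\Aut(I,u)}^{-1}$ over the classes of pairs of rank $1$ with $u$ of order
$n$. If $u\neq\pm1$, its centralizer in $\End I\otimes\Q$ is $\Q(u)$, so
$\Aut(I,u)=\{\pm u^k:k\in\Z\}$. Thus (F2) and Corollary~\ref{cor:rank1} give
\begin{equation}\label{eq:mu}
\mu_1=\mu_2=\frac{p-1}{24},\qquad \mu_3=\mu_6=\frac{\eps_3}{6},\qquad
\mu_4=\frac{\eps_4}{4}.
\end{equation}

For two $\calO$-lattices $I,J$ of rank $1$, put $H=\Hom_\calO(J,I)\simeq\Z^4$.
For $u\in\Aut I$ and $v\in\Aut J$, define $\delta_{u,v}\colon H\to H$ by
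$\delta_{u,v}(t)=ut-tv$. Then
\begin{equation}\label{eq:det}
\det\delta_{u,v}=(\Tr u-\Tr v)^2.
\end{equation}
Indeed, identify $H\otimes\C$ with $\Mat_2(\C)$ in such a way that
$u=\diag(\alpha,\alpha^{-1})$ and $v=\diag(\beta,\beta^{-1})$. The eigenvalues
of $\delta_{u,v}$ are the four differences $\alpha^{\pm1}-\beta^{\pm1}$. Now
$(\alpha-\beta)(\alpha-\beta^{-1})=\alpha(\Tr u-\Tr v)$, and likewise for
$\alpha^{-1}$.

\begin{lem}\label{lem:tri}
Let $m<n$ lie in $\{1,2,3,4,6\}$. Then
\[
o(m,n)=\sum_{(I,a)}\sum_{(J,b)}\abs{G\backslash C},
\]
where $(I,a)$ and $(J,b)$ run over the classes of pairs of rank $1$ with $a$ of
order $m$ and $b$ of order $n$, and where $G=\Aut(I,a)\times\Aut(J,b)$ acts on
$C=H/\delta_{a,b}H$ by $c\mapsto ucv^{-1}$.
\end{lem}

\begin{proof}
A pair $(M,x)$ of rank $2$ with minimal polynomial $\Phi_m\Phi_n$ determines
pairs $(I,a)$ and $(J,b)$ as above, with $I=\ker\Phi_m(x)$ and $J=M/I$. Since
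$J$ is projective, we may write
\[
M=I\oplus J,\qquad x=x_c:=\begin{pmatrix}a&c\\0&b\end{pmatrix},\qquad c\in H.
\]
Conversely, every $x_c$ has minimal polynomial $\Phi_m\Phi_n$, and hence finite
order, and $\ker\Phi_m(x_c)=I$. An isomorphism $(M,x_c)\to(M,x_{c'})$ must
therefore preserve $I$, so it has the form
$\left(\begin{smallmatrix}u&t\\0&v\end{smallmatrix}\right)$ with $u,v$
invertible and $t\in H$. Such a matrix intertwines $x_c$ and $x_{c'}$ exactly
when $ua=au$, $vb=bv$ and $uc-c'v=\delta_{a,b}(t)$.
\end{proof}

By \eqref{eq:det}, $\abs C=(\Tr a-\Tr b)^2$. By Burnside's lemma,
$\abs{G\backslash C}$ is the average over $G$ of the number $F(u,v)$ of fixed
points of $(u,v)$. These points form the kernel of $\delta_{u,v}$ on the finite
group $C$, and the kernel has the same order as the cokernel. So
\begin{equation}\label{eq:fix}
F(u,v)=[H:\delta_{a,b}H+\delta_{u,v}H].
\end{equation}
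Applying \eqref{eq:det} once more, we get
\begin{equation}\label{eq:coprime}
F(u,v)=1\quad\text{if $\Tr u-\Tr v$ is prime to $\abs C$}.
\end{equation}
When $C$ is an $\ell$-group, we may compute \eqref{eq:fix} in $H_\ell$.
Choosing generators of $I_\ell$ and $J_\ell$ identifies $H_\ell$ with
$\calO_\ell$, and $a,b,u,v$ with units of $\calO_\ell$.

\subsection{Calculation of the terms}

The next three propositions prove Theorem~\ref{thm:main}(2).

\begin{prop}\label{prop:small}
One has $o(3,4)=\eps_3\eps_4$, $o(3,6)=2\eps_3^2$, and
\[
o(2,3)=\eps_3\Bigl(\frac{p-1}{12}+\frac{\eps_3}{3}+\frac{\eps_4}{4}\Bigr).
\]
\end{prop}

\begin{proof}
For $(m,n)=(2,3)$ or $(3,4)$ the group $C$ is trivial, so we need only count
the terms in Lemma~\ref{lem:tri}. The number of pairs $(I,-1)$ is the number of
lattices $I$, which is $\sum_k\mu_k$. Now use \eqref{eq:mu} and
Corollary~\ref{cor:rank1}.

For $(m,n)=(3,6)$ we have $\abs C=4$. The element $(a,1)\in G$ has order $3$
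and fixes only $0$, by \eqref{eq:coprime}. It thus permutes the three nonzero
elements of $C$ cyclically, and each of the $\eps_3^2$ terms equals $2$.
\end{proof}

For $\ell\in\{2,3\}$, put $\kappa_\ell=\ell$ if $p\neq\ell$, and
$\kappa_\ell=\ell^2$ if $p=\ell$. Since $\eps_{2\ell}=1$ exactly when
$p=\ell$, we have
\begin{equation}\label{eq:kappa}
\kappa_2\eps_4=4\quad\text{if }\eps_4\ne0,\qquad\qquad
\kappa_3\eps_3=12-3\eps_3\quad\text{if }\eps_3\neq0.
\end{equation}

\begin{prop}
One has
\[
o(2,4)=\eps_4\,\frac{p+2+\eps_3}{3},\qquad
o(2,6)=\eps_3\,\frac{5p+19-4\eps_3+3\eps_4}{12}.
\]
\end{prop}

\begin{proof}
Here $a=-1$ and $b$ has order $2\ell$ with $\ell\in\{2,3\}$. The group
$C=H/H(1+b)$ has order $\ell^2$ and is killed by $\Nr(1+b)=\ell$. Since $b$
acts on $C$ as $-1$, the orbits of $G$ are those of $\Aut I$. We claim that
$F(u,1)$ has the following values.
\[
\renewcommand{\arraystretch}{1.2}
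\begin{array}{|c|ccccc|}
\hline
\text{order of }u&1&2&3&4&6\\
\Nr(u-1)=2-\Tr u&0&4&3&2&1\\
\hline
F(u,1)\text{ for }\ell=2&4&4&1&\kappa_2&1\\
F(u,1)\text{ for }\ell=3&9&1&\kappa_3&1&1\\
\hline
\end{array}
\]
The values $4$ and $9$ occur where $u$ acts trivially, and the values $1$
follow from \eqref{eq:coprime}. In the remaining case $\Nr(u-1)=\ell$, and
\[
F(u,1)=[\calO_\ell:(u-1)\calO_\ell+\calO_\ell(1+b)].
\]
If $\ell=p$, both summands are the maximal ideal of $\calO_p$, which has index
$\ell^2$. If $\ell\ne p$, then $u-1$ and $1+b$ are matrices of determinant
$\ell$. Multiplying the sum on the left and right by suitable units, we may
replace both by their Smith form $\diag(1,\ell)$. The sum then consists of the
matrices whose lower right entry is divisible by $\ell$, and has index $\ell$.
This proves the claim.

There are $\eps_{2\ell}$ pairs $(J,b)$. Averaging over $u$ and summing over $I$
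gives
\begin{align*}
o(2,4)&=\eps_4(4\mu_1+4\mu_2+\mu_3+\kappa_2\mu_4+\mu_6),\\
o(2,6)&=\eps_3(9\mu_1+\mu_2+\kappa_3\mu_3+\mu_4+\mu_6).
\end{align*}
Now substitute \eqref{eq:mu} and \eqref{eq:kappa}.
\end{proof}

\begin{prop}
One has
\[
o(1,2)=\frac{(p-1)^2}{9}+\frac{p-1+8\eps_3}{18}\,\eps_3
+\frac{p+2}{6}\,\eps_4+\frac{\eps_3\eps_4}{6}.
\]
\end{prop}

\begin{proof}
Here $C=H/2H$ and $G=\Aut I\times\Aut J$. The number $F(u,v)$ does not change
when $u$ or $v$ changes sign. We claim that it is given by the following table,
whose rows and columns are labelled by the orders of $u$ and $v$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|ccc|}
\hline
&1,2&4&3,6\\
\hline
1,2&16&4&1\\
4&4&2\kappa_2&1\\
3,6&1&1&4\\
\hline
\end{array}
\]
The entry $16$ is clear, and the entries $1$ follow from \eqref{eq:coprime}.

For the entries $4$, we may choose signs so that the orders of $(u,v)$ are
$(1,4)$, $(4,1)$ or $(3,6)$. Then $H/\delta_{u,v}H$ has order $4$ by
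\eqref{eq:det}, and it is killed by $2$. In the first two cases this is because
$1-\zeta_4$ divides $2$. In the third, its nonzero elements all have the same
order, by the proof of Proposition~\ref{prop:small}. So \eqref{eq:fix} gives
$F(u,v)=4$.

Finally let $u$ and $v$ have order $4$, so that $\Nr(u-1)=\Nr(v-1)=2$. We count
the solutions of $uc=cv$ in $C=\calO_2/2\calO_2$. If $p\ne2$, then $u$ and $v$
reduce to elements of order $2$ in $\GL_2(\F_2)\simeq S_3$, which are
conjugate. Hence $F(u,v)$ is the size of the commutant of a nonscalar matrix in
$\Mat_2(\F_2)$, namely $4$. If $p=2$, then $C=\F_4\oplus\F_4\Pi$ with
$\Pi^2=0$, and $u,v$ reduce to $1+\alpha\Pi$, $1+\beta\Pi$ with
$\alpha,\beta\in\F_4^\times$. For $c=y+z\Pi$ the equation reads
$\alpha y^2=\beta y$. This allows two values of $y$ and any $z$, so $F(u,v)=8$.
The claim follows.

By \eqref{eq:mu}, the three rows (and columns) have total weights
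$w_1=(p-1)/12$, $w_2=\eps_4/4$ and $w_3=\eps_3/3$. Averaging over $G$ and
summing over $I$ and $J$, we find
\begin{align*}
o(1,2)&=16w_1^2+8w_1w_2+2\kappa_2w_2^2+2w_1w_3+4w_3^2+2w_2w_3\\
&=\frac{(p-1)^2}{9}+\frac{(p-1)\eps_4}{6}+\frac{\eps_4}{2}
+\frac{(p-1)\eps_3}{18}+\frac{4\eps_3^2}{9}+\frac{\eps_3\eps_4}{6},
\end{align*}
where the third term is simplified by \eqref{eq:kappa}. This is the stated
formula.
\end{proof}

Theorems~\ref{thm:main} and \ref{thm:intro} are now proved for every prime $p$.

\begin{thebibliography}{10}

\bibitem{CR}
C.~W. Curtis and I.~Reiner.
\newblock {\em Methods of representation theory, Vol.~I}.
\newblock Wiley, New York, 1981.

\bibitem{Hor}
I.~Horozov.
\newblock Euler characteristics of arithmetic groups.
\newblock arXiv:math/0311117, 2003.

\bibitem{LO}
K.-Z. Li and F.~Oort.
\newblock {\em Moduli of supersingular abelian varieties}.
\newblock Lecture Notes in Mathematics 1680, Springer, Berlin, 1998.

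\bibitem{LX}
Y.~Lin and J.~Xue.
\newblock The spinor type number formula for totally definite quaternion
orders.
\newblock arXiv:2601.07171, 2026.

\bibitem{Rei}
I.~Reiner.
\newblock {\em Maximal orders}.
\newblock London Mathematical Society Monographs, New Series 28, Oxford
University Press, Oxford, 2003.

\bibitem{Vig}
M.-F. Vign\'eras.
\newblock {\em Arithm\'etique des alg\`ebres de quaternions}.
\newblock Lecture Notes in Mathematics 800, Springer, Berlin, 1980.

\bibitem{Was}
L.~C. Washington.
\newblock {\em Introduction to cyclotomic fields}, second edition.
\newblock Graduate Texts in Mathematics 83, Springer, New York, 1997.

\bibitem{XYY1}
J.~Xue, T.-C. Yang, and C.-F. Yu.
\newblock On superspecial abelian surfaces over finite fields.
\newblock {\em Doc. Math.}, 21:1607--1643, 2016.

\bibitem{XYY2}
J.~Xue, T.-C. Yang, and C.-F. Yu.
\newblock On superspecial abelian surfaces over finite fields II.
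\newblock {\em J. Math. Soc. Japan}, 72(1):303--331, 2020.
\newblock Numbering follows arXiv:1801.09374.

\bibitem{XYZ}
J.~Xue, C.-F. Yu, and Y.~Zheng.
\newblock On superspecial abelian surfaces over finite fields III.
\newblock arXiv:2102.01296, 2021.

\end{thebibliography}

\end{document}
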